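\documentclass{amsart}
\usepackage{amssymb,mathtools,mathrsfs,enumerate,a4wide}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathscr F}
\newcommand{\calL}{\mathcal L}
\newcommand{\X}{\mathcal X}
\newcommand{\En}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\dW}{\,\mathrm d\mathbf W}
\newcommand{\nn}{|\!|\!|}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof for the critical variational setting]{A short proof of well-posedness in the\\ critical variational setting}
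\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Agresti and Veraar on local and global well-posedness of quasi-linear stochastic evolution equations in a Gelfand triple $V\hookrightarrow H\hookrightarrow V^*$. As long as the solution stays in a small ball of $H$, we freeze the coefficients at a point of that ball whose $V$-norm is almost minimal. This yields approximate solutions with arbitrarily small defect, even for critical nonlinearities. One application of the Borel--Cantelli lemma then gives the maximal solution together with its blow-up criterion. The only inputs are It\^o calculus and the classical existence theorem for linear equations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many parabolic SPDEs can be solved globally in time by the variational method of Pardoux \cite{Par75} and Krylov and Rozovskii \cite{KR}, for which \cite{LR15} is a standard reference. One fixes a Gelfand triple $V\hookrightarrow H\hookrightarrow V^*$ and a cylindrical Brownian motion $W$, and studies
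\begin{equation}\label{eq:SEE}
\left\{
\begin{aligned}
\dd u(t)+A(t,u(t))\,\dd t&=B(t,u(t))\,\dd W(t),\\
u(0)&=u_0.
\end{aligned}
\right.
\end{equation}
The classical theory requires $(A,B)$ to be coercive and locally monotone.

\subsection{The critical variational setting}
Agresti and Veraar \cite{AV24} showed that monotonicity is not needed for equations of the form
\begin{equation}\label{eq:structure}
A(t,v)=A_0(t,v)v-F(t,v)-f(t),\qquad B(t,v)=B_0(t,v)v+G(t,v)+g(t).
\end{equation}
It suffices that $F$ and $G$ are locally Lipschitz on spaces between $H$ and $V$, with constants that may grow at the critical rate. The embedding $V\hookrightarrow H$ need not be compact, in contrast to \cite{RSZ}. Their applications include the Cahn--Hilliard, Allen--Cahn and tamed Navier--Stokes equations.

The proof in \cite{AV24} takes local existence from \cite{AV22a} and derives its blow-up criterion from \cite{AV22b}. These are long papers on stochastic maximal $L^p$-regularity; the semi-linear theory is revisited in the survey \cite{AV25}. Bechtel, Germ and Veraar \cite{BGV} work directly in Hilbert spaces, and also allow L\'evy noise and more general drifts. They solve a truncated equation by Banach's fixed point theorem, extend the local solution to a maximal one, and then prove blow-up criteria by a further argument.

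\subsection{Main results}
We reprove all the abstract well-posedness theorems of \cite{AV24}, including the quasi-linear and critical cases:
\begin{itemize}
\item local existence, uniqueness and the blow-up criterion (Theorem \ref{thm:local});
\item global existence and energy estimates (Theorems \ref{thm:globalI} and \ref{thm:globalII});
\item continuous dependence on the initial data (Theorem \ref{thm:cont}).
\end{itemize}
The proof has no truncation of the nonlinearity, no fixed point argument, no continuation of local solutions and no compactness argument.

The idea is as follows. Let $D(x,v)$ be the error made at $v\in V$ when $A_0,B_0,F,G$ are evaluated at $x\in V$ instead of $v$. On bounded subsets of $H$, the criticality condition gives, for every $\delta>0$,
\begin{equation}\label{eq:Dintro}
|D(x,v)|\le\delta\|x-v\|_V+C_\delta(1+\|x\|_V+\|v\|_V)\|x-v\|_H .
\end{equation}
An Euler scheme would take for $x$ the value of the solution at the start of a time step. That value need not lie in $V$, and its $V$-norm cannot be controlled. Instead, we let the step last until the solution leaves an $H$-ball of radius $r$, and we take for $x$ \emph{a point of this ball with almost minimal $V$-norm}. During the step the solution competes in the same minimization problem, so $\|x\|_V\le1+\|u(t)\|_V$. Hence \eqref{eq:Dintro} gives
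\[
|D(x,u(t))|\le(2\delta+4rC_\delta)(1+\|u(t)\|_V),
\]
and the prefactor is as small as we please. Thus linear equations alone produce approximate solutions up to the time when their energy reaches any given level $n$. If the defect decreases fast enough with $n$, they converge almost surely. The limit passes through every energy level, so it is the maximal solution and satisfies the blow-up criterion.

\subsection{Relation to earlier work}
Estimate \eqref{eq:Dintro} is taken from the proof of continuous dependence in \cite[Proposition 4.5]{AV24}; here it also yields existence. Time steps defined by exit times from small balls were used for SDEs by Bichteler \cite{Bic} and Karandikar \cite{Kar}. Minimizing a strong norm over a ball in a weak norm is the residual method for ill-posed problems, see \cite{Mor}. We have not seen these two devices combined to construct solutions of \eqref{eq:SEE}.

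Our passage to the limit is a variant of the Cauchy lemma of Glatt-Holtz and Ziane \cite[Lemma 5.1]{GHZ}. Goodair \cite[Proposition 6.1]{Goo} refined that lemma so that it gives solutions up to blow-up. Both versions need an equicontinuity estimate, which we avoid by letting the levels increase to infinity. Appendix \ref{app} combines Lenglart's domination argument \cite{Len} with the exponential weight familiar from \cite{Sch,LR15}. All these auxiliary statements are proved below in the form we need.

\subsection*{Notation}
We write $\nn\cdot\nn_H$ for the norm of $\calL_2(U,H)$, the Hilbert--Schmidt operators from $U$ to $H$. The space of $\F_0$-measurable $H$-valued random variables is $L^0_{\F_0}(\Omega;H)$. ``Progressive'' means progressively measurable, and $\inf\varnothing=\infty$. The symbol $\lesssim_n$ hides a deterministic constant that may depend on $n$. The variables $(t,\omega)$ are usually omitted from the coefficients.

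\section{Preliminaries}

\subsection{Variational setting}
Let $V\hookrightarrow H$ be real separable Hilbert spaces with dense embedding (see Remark \ref{rem:sep} on separability). The duality $\langle\cdot,\cdot\rangle$ between $V^*$ and $V$ extends the inner product of $H$. Let $\|\cdot\|_\beta$ be the norm of the complex interpolation space $[V^*,V]_\beta$. We use only the standard inequality
\begin{equation}\label{eq:interp}
\|v\|_\beta\le C\|v\|_H^{2-2\beta}\|v\|_V^{2\beta-1},\qquad v\in V,\ \beta\in(\tfrac12,1).
\end{equation}
For $t\geq 0$, the Banach space $Z_t=C([0,t];H)\cap L^2(0,t;V)$ carries the norm
\[
\|u\|_{Z_t}=\Big(\sup_{s\le t}\|u(s)\|_H^2+\int_0^t\|u(s)\|_V^2\,\dd s\Big)^{1/2}.
\]

\subsection{Stochastic calculus}
As in \cite{LR15}, the filtration $(\F_t)_{t\ge0}$ satisfies the usual conditions. Let $W$ be a cylindrical Brownian motion on a separable Hilbert space $U$. To treat drift and diffusion together, put $\X=V^*\times\calL_2(U,H)$. For $h=(h^1,h^2)\in\X$ and $v\in V$ let
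\[
|h|^2=\|h^1\|_{V^*}^2+\nn h^2\nn_H^2,\qquad \En(v,h)=2\langle h^1,v\rangle+\nn h^2\nn_H^2 .
\]
For a bounded stopping time $\tau$, the phrase ``$\dd w=h\dW$ on $[0,\tau]$'' means that $w$ is adapted with paths in $Z_\tau$, that $h$ is progressive with paths in $L^2(0,\tau;\X)$, and that a.s.
\[
w(t)=w(0)+\int_0^th^1\,\dd s+\int_0^th^2\,\dd W,\qquad t\le\tau .
\]
Inside integrals, $w$ is identified with the progressive $V$-valued process $\one_{\{w\in V\}}w$.

We use the scalar Burkholder--Davis--Gundy inequality, and the fact that stochastic integrals converge uniformly in probability when the integrands converge a.s.\ in $L^2$ in time. We also quote two classical results.

\begin{proposition}[It\^o's formula; \cite{KR}, {\cite[Theorem 2.1]{GS}}]\label{prop:ito}
If $\dd w=h\dW$ on $[0,\tau]$, then a.s.
\[
\|w(t)\|_H^2=\|w(0)\|_H^2+\int_0^t\En(w,h)\,\dd s+2\int_0^t(h^2)^*w\,\dd W,\qquad t\le\tau .
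\]
\end{proposition}

\begin{proposition}[Linear equations; {\cite[Theorem 4.2.4]{LR15}}]\label{prop:linear}
Let $\Lambda:[0,T]\times\Omega\to\calL(V,\X)$ and $\theta,C>0$. Suppose that for all $v\in V$ the process $\Lambda v$ is progressive, and
\[
|\Lambda v|\le C\|v\|_V,\qquad \En(v,\Lambda v)+\theta\|v\|_V^2\le C\|v\|_H^2 .
\]
Then for every $\F_0$-measurable $u_0\in L^2(\Omega;H)$ and every progressive $h\in L^2((0,T)\times\Omega;\X)$ there is a process $u$ with $u(0)=u_0$ and $\dd u=(\Lambda u+h)\dW$ on $[0,T]$.
\end{proposition}

\section{Main results}

\subsection{Setting}
The following is \cite[Assumption 3.1]{AV24}, with the exponents for $F$ and $G$ merged into one list.

\begin{assumption}\label{ass}
The coefficients have the form \eqref{eq:structure}, and the following hold.
\begin{enumerate}[{\rm(1)}]
\item The maps $A_0,B_0$ on $\R_+\times\Omega\times H$ take values in $\calL(V,V^*)$ and $\calL(V,\calL_2(U,H))$. The maps $F,G$ on $\R_+\times\Omega\times V$ take values in $V^*$ and $\calL_2(U,H)$. All four are measurable for the product of the progressive and the Borel $\sigma$-algebra. The process $(f,g)$ is progressive with paths in $L^2_{\rm loc}([0,\infty);\X)$.
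\item\label{it:par} For each $n\ge1$ there are $\theta_n,M_n>0$ such that a.s., for all $t\le n$, $\|x\|_H\le n$ and $w\in V$,
\[
\langle A_0(t,x)w,w\rangle-\tfrac12\nn B_0(t,x)w\nn_H^2\ge\theta_n\|w\|_V^2-M_n\|w\|_H^2 .
\]
\item\label{it:lip} There are finitely many pairs $\beta_j\in(\frac12,1)$, $\rho_j\ge0$ with
\begin{equation}\label{eq:crit}
(2\beta_j-1)(\rho_j+1)\le1
\end{equation}
such that for each $n\ge1$, a.s., for all $t\le n$ and $x,v,w\in V$ with $\|x\|_H,\|v\|_H\le n$,
\begin{align*}
\|A_0(x)w\|_{V^*}+\nn B_0(x)w\nn_H&\lesssim_n\|w\|_V,\\
\|(A_0(x)-A_0(v))w\|_{V^*}+\nn(B_0(x)-B_0(v))w\nn_H&\lesssim_n\|x-v\|_H\|w\|_V,\\
\|F(x)\|_{V^*}+\nn G(x)\nn_H&\lesssim_n\textstyle\sum_j(1+\|x\|_{\beta_j}^{\rho_j+1}),\\
\|F(x)-F(v)\|_{V^*}+\nn G(x)-G(v)\nn_H&\lesssim_n\textstyle\sum_j(1+\|x\|_{\beta_j}^{\rho_j}+\|v\|_{\beta_j}^{\rho_j})\|x-v\|_{\beta_j}.
\end{align*}
\end{enumerate}
\end{assumption}

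With $Q(v)=(-A(v),B(v))\in\X$, equation \eqref{eq:SEE} reads $\dd u=Q(u)\dW$.

\begin{definition}[Solution]
A pair $(u,\sigma)$ is a \emph{local solution} of \eqref{eq:SEE} if $u(0)=u_0$ and there are bounded stopping times $\sigma_n\uparrow\sigma$ such that $\dd u=Q(u)\dW$ on each $[0,\sigma_n]$. It is \emph{maximal} if every local solution $(v,\sigma')$ satisfies $\sigma'\le\sigma$ and $v=u$ on $[0,\sigma')$ a.s. A maximal solution with $\sigma=\infty$ a.s.\ is called \emph{global}.
\end{definition}

Uniqueness is thus part of maximality. The next four statements contain Theorems 3.3, 3.4, 3.5 and 3.8 of \cite{AV24}, in this order.

\begin{theorem}[Local existence, uniqueness and blow-up criterion]\label{thm:local}
Under Assumption \ref{ass}, equation \eqref{eq:SEE} has a maximal solution $(u,\sigma)$ for each $u_0\in L^0_{\F_0}(\Omega;H)$. Almost surely $\sigma>0$, $u\in C([0,\sigma);H)\cap L^2_{\rm loc}([0,\sigma);V)$, and
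\begin{equation}\label{eq:blowup}
\sup_{t<\sigma}\|u(t)\|_H^2+\int_0^\sigma\|u(t)\|_V^2\,\dd t=\infty\quad\text{on }\{\sigma<\infty\}.
\end{equation}
\end{theorem}

\subsection{Global existence and uniqueness}
The coercivity condition is as follows: for each $T>0$ there are $\eta\ge0$, $\theta,M>0$ and a progressive $\phi\in L^2((0,T)\times\Omega)$ such that a.s., for all $t\le T$ and $v\in V$,
\begin{equation}\label{eq:coerc}
\langle A(t,v),v\rangle-(\tfrac12+\eta)\nn B(t,v)\nn_H^2\ge\theta\|v\|_V^2-M\|v\|_H^2-|\phi(t)|^2 .
\end{equation}
Put $Y_T=\|u_0\|_H^2+2\|\phi\|_{L^2(0,T)}^2$. The constants $C_T$ below depend only on $T,\theta,M,\eta$.

\begin{theorem}[Global existence and uniqueness I]\label{thm:globalI}
Let Assumption \ref{ass} hold, and let \eqref{eq:coerc} hold with $\eta>0$ for each $T$. Then \eqref{eq:SEE} has a unique global solution for each $u_0\in L^0_{\F_0}(\Omega;H)$, and
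\begin{equation}\label{eq:estI}
\E\|u\|_{Z_T}^2\le C_T\,\E Y_T,\qquad T>0 .
\end{equation}
\end{theorem}

\begin{theorem}[Global existence and uniqueness II]\label{thm:globalII}
Let Assumption \ref{ass} hold, and let \eqref{eq:coerc} hold with $\eta=0$. Then \eqref{eq:SEE} has a unique global solution for each $u_0\in L^0_{\F_0}(\Omega;H)$. For all $T>0$ and $\gamma\in(0,1)$,
\begin{align}
\sup_{t\le T}\E\|u(t)\|_H^2+\E\int_0^T\|u(t)\|_V^2\,\dd t&\le C_T\,\E Y_T,\label{eq:estIIa}\\
\E\|u\|_{Z_T}^{2\gamma}&\le\frac{C_T}{1-\gamma}\,\E Y_T^\gamma .\label{eq:estIIb}
\end{align}
\end{theorem}

\subsection{Continuous dependence on initial data}

\begin{theorem}[Continuous dependence]\label{thm:cont}
Assume the hypotheses of Theorem \ref{thm:globalI} or \ref{thm:globalII}. Let $u,u^j$ be the global solutions with initial values $u_0,u_0^j\in L^0_{\F_0}(\Omega;H)$, where $u_0^j\to u_0$ in probability. Then $\|u-u^j\|_{Z_T}\to0$ in probability for each $T>0$. If moreover $\sup_j\E\|u_0^j\|_H^2<\infty$, then $\E\|u-u^j\|_{Z_T}^q\to0$ for all $q\in(0,2)$.
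\end{theorem}

\section{Proofs of the main results}

Assumption \ref{ass} is in force throughout. For $x,v\in V$ put
\[
L(x)v=(-A_0(x)v,B_0(x)v),\qquad N(x)=(F(x)+f,G(x)+g),
\]
so that $Q(v)=L(v)v+N(v)$. The error of freezing the coefficients at $x$ is
\[
D(x,v)=L(x)v+N(x)-Q(v)=(L(x)-L(v))v+N(x)-N(v).
\]
It also describes differences:
\begin{equation}\label{eq:diff}
Q(x)-Q(v)=L(x)(x-v)+D(x,v).
\end{equation}
Parts \eqref{it:par} and \eqref{it:lip} of the assumption are used only in the next lemma.

\begin{lemma}\label{lem:point}
For $n\ge1$ and $\delta>0$ there are constants $C_n,C_{n,\delta}\ge1$ such that a.s., for all $t\le n$, $k\in\X$ and $x,v,w\in V$ with $\|x\|_H,\|v\|_H\le n$,
\begin{gather}
|L(x)w|\le C_n\|w\|_V,\qquad |N(x)|\le C_n(1+\|x\|_V)+|(f,g)|,\label{eq:growth}\\
\En(w,L(x)w+k)+\theta_n\|w\|_V^2\le C_n(\|w\|_H^2+|k|^2),\label{eq:parab}\\
|D(x,v)|\le\delta\|x-v\|_V+C_{n,\delta}(1+\|x\|_V+\|v\|_V)\|x-v\|_H.\label{eq:D}
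\end{gather}
\end{lemma}

\begin{proof}
Fix $j$ and put $s=2\beta_j-1$, so that $\rho_js\le1-s$ by \eqref{eq:crit}. By \eqref{eq:interp}, $\|x\|_{\beta_j}\lesssim_n\|x\|_V^s$. Thus $\|x\|_{\beta_j}^{\rho_j+1}\lesssim_n1+\|x\|_V$, which gives \eqref{eq:growth}. With $S=1+\|x\|_V+\|v\|_V$ we also get
\[
(1+\|x\|_{\beta_j}^{\rho_j}+\|v\|_{\beta_j}^{\rho_j})\|x-v\|_{\beta_j}\lesssim_n(S\|x-v\|_H)^{1-s}\|x-v\|_V^s .
\]
Young's inequality and $|(L(x)-L(v))v|\lesssim_nS\|x-v\|_H$ now give \eqref{eq:D}. Finally,
\[
\En(w,L(x)w)\le-2\theta_n\|w\|_V^2+2M_n\|w\|_H^2,
\]
and adding $k$ changes $\En$ by at most $2\|w\|_V|k|+2|L(x)w||k|+|k|^2$. So \eqref{eq:parab} follows from \eqref{eq:growth} and Young's inequality.
\end{proof}

We measure time and energy with a single clock. For a path $u$ and $n\ge1$ let
\[
m_t(u)=t+\|u\|_{Z_t},\qquad \tau_n(u)=\inf\{t\ge0:m_t(u)\ge n\}.
\]
The function $t\mapsto m_t(u)$ is continuous and increasing, and $|m_t(u)-m_t(v)|\le\|u-v\|_{Z_t}$. If $\tau$ belongs to the domain of $u$ and $\tau\le\tau_n(u)$, then
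\begin{equation}\label{eq:before}
\tau\le n,\qquad\|u(t)\|_H<n\ \text{ for }t<\tau,\qquad\big\|1+\|u\|_V\big\|_{L^2(0,\tau)}\le2n .
\end{equation}
Moreover, if $\tau=\tau_n(u)\wedge\tau_{n+1}(v)$ belongs to the domains of $u$ and $v$, then
\begin{equation}\label{eq:order}
\|u(0)\|_H\le n\ \text{ and }\ \|u-v\|_{Z_\tau}<1\quad\Longrightarrow\quad\tau_n(u)<\tau_{n+1}(v).
\end{equation}
Indeed, in this case $m_\tau(u)\le n$. Hence $m_\tau(v)<n+1$, that is, $\tau<\tau_{n+1}(v)$.

\subsection{Stability}

\begin{proposition}\label{prop:stab}
There are constants $1\le K_1\le K_2\le\cdots$ with the following property. Suppose that $\dd u=(Q(u)+p)\dW$ and $\dd v=(Q(v)+q)\dW$ on $[0,\tau]$, where $\tau\le\tau_n(u)\wedge\tau_n(v)$. Then for all $r>0$,
\[
\P(\|u-v\|_{Z_\tau}>r)\le K_n\,\E\Big[1\wedge r^{-2}\big(\|u(0)-v(0)\|_H^2+\|p-q\|_{L^2(0,\tau;\X)}^2\big)\Big].
\]
\end{proposition}

\begin{proof}
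By \eqref{eq:diff}, $w=u-v$ satisfies $\dd w=h\dW$ with $h=L(u)w+D(u,v)+p-q$. Apply \eqref{eq:parab}, and then \eqref{eq:D} with $3C_n\delta^2=\theta_n/2$. This gives
\[
\En(w,h)+\tfrac12\theta_n\|w\|_V^2\le\alpha\|w\|_H^2+3C_n|p-q|^2,
\]
where $\alpha=C_n+3C_nC_{n,\delta}^2(1+\|u\|_V+\|v\|_V)^2$. By \eqref{eq:before}, $\int_0^\tau\alpha\,\dd t\lesssim_n1$. The claim follows from \eqref{eq:tail} in Lemma \ref{lem:energy}.
\end{proof}

\subsection{Approximate solutions}
Fix $n\ge1$ and $u_0\in L^0_{\F_0}(\Omega;H)$. Call a progressive process $a:[0,n]\times\Omega\to V$ \emph{admissible} if $\|a\|_H\le n+1$ and its paths lie in $L^2(0,n;V)$.

\begin{lemma}[The frozen equation]\label{lem:frozen}
For admissible $a$ there is a unique process $u=\Phi(a)$ with
\[
\dd u=(L(a)u+N(a))\dW\ \text{ on }[0,n],\qquad u(0)=u_0 .
\]
If admissible $a,a'$ agree on $(0,\tau]$ for a stopping time $\tau\le n$, then $\Phi(a)=\Phi(a')$ on $[0,\tau]$.
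\end{lemma}

\begin{proof}
If $\dd w=L(a)w\dW$ on $[0,\tau]$ and $w(0)=0$, then $w=0$ by \eqref{eq:parab} and Lemma \ref{lem:energy}. This proves uniqueness and the last assertion.

By \eqref{eq:growth}, $N(a)$ has paths in $L^2(0,n;\X)$. Let $\Gamma_j=\{\|u_0\|_H\le j\}$ and $\nu_j=n\wedge\inf\{t:\int_0^t|N(a)|^2\,\dd s\ge j\}$. Proposition \ref{prop:linear} with $\Lambda=L(a)$ gives a solution $v_j$ for the data $\one_{\Gamma_j}u_0$ and $\one_{[0,\nu_j]}N(a)$. By the first paragraph, $\one_{\Gamma_j}(v_{j+1}-v_j)=0$ on $[0,\nu_j]$. Almost surely, $\Gamma_j$ occurs and $\nu_j=n$ for all large $j$. So $(v_j)$ is eventually constant, and its limit is the required process.
\end{proof}

The next lemma selects the points at which we freeze.

\begin{lemma}[Points of almost minimal norm]\label{lem:select}
For each $r>0$ there is a Borel map $\Pi:H\to V$ such that $\|\Pi x-x\|_H<r$ and
\[
\|\Pi x\|_V\le1+\|v\|_V\quad\text{for all }v\in V\text{ with }\|v-x\|_H<r .
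\]
\end{lemma}

\begin{proof}
Let $(e_j)$ be dense in $V$, hence in $H$. The function $\mu(x)=\inf\{\|e_j\|_V:\|e_j-x\|_H<r\}$ is finite and Borel. Since $\{v\in V:\|v-x\|_H<r\}$ is open in $V$, each of its elements satisfies $\|v\|_V\ge\mu(x)$. Let $\Pi x$ be the first $e_j$ with $\|e_j-x\|_H<r$ and $\|e_j\|_V<\mu(x)+1$.
\end{proof}

\begin{proposition}\label{prop:approx}
For each $\eps>0$ there is an adapted process $u$ with paths in $Z_n$ and $u(0)=u_0$ such that
\[
\dd u=(Q(u)+p)\dW\ \text{ on }[0,\tau_n(u)],\qquad\|p\|_{L^2(0,\tau_n(u);\X)}\le\eps\ \text{ a.s.}
\]
\end{proposition}

\begin{proof}
Choose first $\delta>0$ and then $r\in(0,1]$ so that $2n(2\delta+4rC_{n+1,\delta})\le\eps$. Let $\Pi$ be as in Lemma \ref{lem:select}.

\emph{Step 1: The scheme.} Start with $a^0=0$, $u^0=\Phi(a^0)$ and $\lambda_0=0$. Suppose we have an admissible $a^i$, the process $u^i=\Phi(a^i)$ and a stopping time $\lambda_i\le\tau_n(u^i)$. Put $x_i=u^i(\lambda_i)$ and $\xi_i=\one_{\{\|x_i\|_H<n\}}\Pi x_i$. Since $\xi_i$ is $\F_{\lambda_i}$-measurable and $\|\xi_i\|_H\le n+1$, the process
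\[
a^{i+1}=\one_{[0,\lambda_i]}a^i+\one_{(\lambda_i,n]}\xi_i
\]
is admissible. Set $u^{i+1}=\Phi(a^{i+1})$ and
\[
\lambda_{i+1}=\tau_n(u^{i+1})\wedge\inf\{t\in[\lambda_i,n]:\|u^{i+1}(t)-x_i\|_H\ge r\}.
\]
By Lemma \ref{lem:frozen}, $u^{i+1}=u^i$ on $[0,\lambda_i]$, and so $\lambda_{i+1}\ge\lambda_i$. If $\lambda_i<\lambda_{i+1}$, then $\|x_i\|_H<n$ by \eqref{eq:before}, so $\xi_i=\Pi x_i$. For a.e.\ $t\in(\lambda_i,\lambda_{i+1})$ the vector $u^{i+1}(t)$ lies in $V$ and has $H$-distance less than $r$ from $x_i$. For such $t$, Lemma \ref{lem:select} gives
\begin{equation}\label{eq:key}
\|\xi_i-u^{i+1}(t)\|_H<2r,\qquad\|\xi_i\|_V\le1+\|u^{i+1}(t)\|_V .
\end{equation}

\emph{Step 2: The scheme stops after finitely many steps.} Let $a=\sum_{i\ge0}\one_{(\lambda_i,\lambda_{i+1}]}\xi_i$, so that $a=a^i$ on $(0,\lambda_i]$. By \eqref{eq:key} and \eqref{eq:before},
\[
\|a\|_{L^2(0,\lambda_i;V)}\le\big\|1+\|u^i\|_V\big\|_{L^2(0,\lambda_i)}\le2n\quad\text{for all }i .
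\]
Hence $a$ is admissible. The process $u=\Phi(a)$ equals $u^i$ on $[0,\lambda_i]$, so $\lambda_i\le\tau_n(u)$ for all $i$. If $\lambda_{i+1}<\tau_n(u)$, then $\|u(\lambda_{i+1})-u(\lambda_i)\|_H\ge r$ by the definition of $\lambda_{i+1}$. The paths of $u$ are uniformly continuous on $[0,n]$, so this happens for only finitely many $i$. Thus a.s.\ $\lambda_i=\tau_n(u)$ for all large $i$.

\emph{Step 3: The defect.} On $[0,\tau_n(u)]$ we have $\dd u=(Q(u)+p)\dW$ with $p=D(a,u)$. By Step 2 and \eqref{eq:key}, $\|a-u\|_H<2r$ and $\|a\|_V\le1+\|u\|_V$ a.e.\ on this interval. Therefore \eqref{eq:D} gives
\[
|p|\le(2\delta+4rC_{n+1,\delta})(1+\|u\|_V).
\]
By \eqref{eq:before} and the choice of $\delta$ and $r$, the $L^2$-norm of the right-hand side is at most $\eps$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}: local existence, uniqueness and blow-up criterion}

\begin{proof}[Proof of Theorem \ref{thm:local}]
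For $n\ge1$ let $(u_n,p_n)$ be given by Proposition \ref{prop:approx} with $\eps=4^{-n}K_{n+1}^{-1/2}$, and put $s_n=\tau_n(u_n)$.

\emph{Step 1: Convergence and blow-up.} Proposition \ref{prop:stab} at level $n+1$ gives
\[
\P\big(\|u_{n+1}-u_n\|_{Z_{s_n\wedge s_{n+1}}}>2^{-n}\big)\le4^{1-n}.
\]
By the Borel--Cantelli lemma and \eqref{eq:order}, for a.e.\ $\omega$ there is an integer $n_0>\|u_0\|_H$ such that
\[
s_n<s_{n+1}\quad\text{and}\quad\|u_{n+1}-u_n\|_{Z_{s_n}}\le2^{-n}\qquad\text{for all }n\ge n_0 .
\]
Hence $\sigma=\lim_ns_n$ is a strictly positive stopping time, and $(u_k)$ converges in $Z_t$ for each $t<\sigma$. The limit $u$ is progressive, since $\one_{[0,s_k]}u_k\to\one_{[0,\sigma)}u$ pointwise. For $n\ge n_0$ we have $\|u-u_n\|_{Z_{s_n}}\le1$, and so $m_{s_n}(u)\ge n-1$. Consequently
\begin{equation}\label{eq:clock}
\lim_{t\uparrow\sigma}m_t(u)=\infty\quad\text{a.s.}
\end{equation}
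This proves \eqref{eq:blowup}. It also shows that the stopping times $\sigma_n=\tau_n(u)$ satisfy $\sigma_n<\sigma$ and $\sigma_n\uparrow\sigma$.

\emph{Step 2: The limit solves the equation.} Fix $n$. By \eqref{eq:growth}, $L(u)u$ and $N(u)$ have paths in $L^2(0,\sigma_n;\X)$. Almost surely, for all large $k$ we have $s_k>\sigma_n$ and $\|u_k\|_H\le n+1$ on $(0,\sigma_n)$. On this interval \eqref{eq:diff}, \eqref{eq:growth} and \eqref{eq:D} give
\[
|Q(u_k)-Q(u)|\lesssim_n\|u_k-u\|_V+(1+\|u_k\|_V+\|u\|_V)\|u_k-u\|_H .
\]
Since $u_k\to u$ in $Z_{\sigma_n}$, it follows that a.s.
\[
\one_{[0,\sigma_n\wedge s_k]}(Q(u_k)+p_k)\to\one_{[0,\sigma_n]}Q(u)\quad\text{in }L^2(0,n;\X).
\]
We may therefore let $k\to\infty$ in the equation for $u_k$ stopped at $\sigma_n\wedge s_k$. This gives $\dd u=Q(u)\dW$ on $[0,\sigma_n]$.

\emph{Step 3: Maximality.} Suppose that $\dd v=Q(v)\dW$ on $[0,\nu]$ and $v(0)=u_0$, where $\nu$ is a bounded stopping time. By Proposition \ref{prop:stab}, $u=v$ on $[0,\nu\wedge\sigma_n\wedge\tau_n(v)]$. Letting $n\to\infty$, we get $u=v$ on $[0,\nu]\cap[0,\sigma)$. As $m_\nu(v)<\infty$, \eqref{eq:clock} forces $\nu<\sigma$ a.s. Applying this along a localizing sequence of any local solution shows that $(u,\sigma)$ is maximal.
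\end{proof}

\subsection{Proofs of Theorems \ref{thm:globalI} and \ref{thm:globalII}: global existence and uniqueness}
Let $(u,\sigma)$ and $\sigma_n$ be as above, and fix $T>0$. Condition \eqref{eq:coerc} says that
\begin{equation}\label{eq:coerc2}
\En(v,Q(v))+2\theta\|v\|_V^2+2\eta\nn B(v)\nn_H^2\le2M\|v\|_H^2+2|\phi|^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:globalII}]
Apply Lemma \ref{lem:energy} on $[0,\sigma_n\wedge T]$ with $\alpha=2M$ and $b=2|\phi|^2$. Letting $n\to\infty$ in \eqref{eq:tail} gives
\[
\P\Big(\sup_n\|u\|_{Z_{\sigma_n\wedge T}}^2>r\Big)\le C_T\,\E[1\wedge(Y_T/r)].
\]
The right-hand side tends to $0$ as $r\to\infty$, so the supremum is a.s.\ finite. By \eqref{eq:blowup}, $\sigma>T$ a.s. Since $T$ is arbitrary, $u$ is global. Lemma \ref{lem:energy} now applies on $[0,t]$ for every $t\le T$, and gives \eqref{eq:estIIa} and \eqref{eq:estIIb}.
\end{proof}

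\begin{proof}[Proof of Theorem \ref{thm:globalI}]
In view of Theorem \ref{thm:globalII}, it remains to bound $\E\sup_{t\le T}\|u(t)\|_H^2$, and we may assume $\E Y_T<\infty$. Put
\[
R=Y_T+2M\int_0^T\|u\|_H^2\,\dd t,\qquad I_t=2\int_0^tB(u)^*u\,\dd W,\qquad J_t=\int_0^t\nn B(u)\nn_H^2\,\dd s .
\]
By \eqref{eq:estIIa}, $\E R\le C_T\E Y_T$. It\^o's formula and \eqref{eq:coerc2} give
\[
\|u(t)\|_H^2+2\eta J_t\le R+I_t,\qquad t\le T.
\]
Localizing $I$ and taking expectations, we obtain $2\eta\,\E J_T\le\E R$. The variable $S_n=\sup_{t\le T\wedge\sigma_n}\|u(t)\|_H^2$ is integrable, as $S_n\le n^2\vee\|u_0\|_H^2$. By the Burkholder--Davis--Gundy inequality,
\[
\E S_n\le\E R+C\,\E(S_nJ_T)^{1/2}\le\E R+\tfrac12\E S_n+\tfrac12C^2\,\E J_T .
\]
Absorb $\frac12\E S_n$ and let $n\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cont}: continuous dependence on initial data}

\begin{proof}[Proof of Theorem \ref{thm:cont}]
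Fix $n$ and put $\nu_j=\tau_n(u)\wedge\tau_{n+1}(u^j)$. By Proposition \ref{prop:stab}, $\|u-u^j\|_{Z_{\nu_j}}\to0$ in probability. Let $r\in(0,1)$. If $\tau_n(u)>T$ and $\|u-u^j\|_{Z_{\nu_j}}\le r$, then $\nu_j=\tau_n(u)>T$ by \eqref{eq:order}. Hence
\[
\limsup_{j\to\infty}\P(\|u-u^j\|_{Z_T}>r)\le\P(\tau_n(u)\le T).
\]
The right-hand side tends to $0$ as $n\to\infty$, because $u$ is global.

If $\sup_j\E\|u_0^j\|_H^2<\infty$, then $\E\|u_0\|_H^2<\infty$ by Fatou's lemma. By \eqref{eq:estIIb} with $2\gamma\in(q,2)$, the variables $\|u-u^j\|_{Z_T}^q$ are uniformly integrable. Their expectations therefore tend to $0$.
\end{proof}

\begin{remark}[Separability]\label{rem:sep}
Separability is a standing convention of \cite{LR15}, on which \cite{AV24} also relies. It costs no generality when measurability is meant in the strong sense. In that case the data, any countable family of solutions, and the coefficients at countably many arguments are all separably valued. Moreover, the coefficients are continuous on $V$. Adjoining approximating sequences countably many times gives a closed separable subspace $V'\subseteq V$ with two properties. First, the Riesz map $V\to V^*$ sends $V'$ onto its closure in $V^*$, so that $V'$ and its closures in $H$ and $V^*$ form a Gelfand triple. Second, the data, the given solutions and the coefficients restricted to $V'$ take values in this triple. Lemma \ref{lem:point} holds there with the same constants, and the proofs above apply.
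\end{remark}

\appendix
\section{An energy inequality}\label{app}

The following lemma takes the place of the stochastic Gronwall lemmas in \cite{AV24}. Its proof rests on Proposition \ref{prop:ito} alone.

\begin{lemma}\label{lem:energy}
Let $\dd w=h\dW$ on $[0,\tau]$, and let $\theta,K>0$ be constants. Let $\alpha,b\ge0$ be progressive, with $\int_0^\tau\alpha\,\dd t\le K$ and $Y:=\|w(0)\|_H^2+\int_0^\tau b\,\dd t<\infty$ a.s. Suppose that
\[
\En(w,h)+\theta\|w\|_V^2\le\alpha\|w\|_H^2+b\quad\text{a.e.\ on }[0,\tau]\times\Omega .
\]
Then, with $c=e^K(1+\theta^{-1})$, for all $r>0$ and $\gamma\in(0,1)$,
\begin{align}
\E\|w(\tau)\|_H^2+\E\int_0^\tau\|w\|_V^2\,\dd t&\le c\,\E Y,\label{eq:mean}\\
\P(\|w\|_{Z_\tau}^2>r)&\le2c\,\E[1\wedge(Y/r)],\label{eq:tail}\\
\E\|w\|_{Z_\tau}^{2\gamma}&\le\frac{2c}{1-\gamma}\,\E Y^\gamma .\label{eq:moment}
\end{align}
\end{lemma}

\begin{proof}
For $t\le\tau$ put $\kappa_t=\exp(-\int_0^t\alpha\,\dd s)\in[e^{-K},1]$ and
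\[
X_t=\kappa_t\|w(t)\|_H^2+\theta\int_0^t\kappa_s\|w(s)\|_V^2\,\dd s,\qquad y_t=\|w(0)\|_H^2+\int_0^tb\,\dd s .
\]
By It\^o's formula and the product rule, $X\le y+I$, where $I$ is a continuous local martingale with $I_0=0$. Localization and Fatou's lemma give
\begin{equation}\label{eq:dom}
\E[\one_\Gamma X_\nu]\le\E[\one_\Gamma y_\nu]\qquad\text{for all stopping times }\nu\le\tau\text{ and all }\Gamma\in\F_0 .
\end{equation}
Taking $\nu=\tau$ and $\Gamma=\Omega$ proves \eqref{eq:mean}.

Next let $s>0$, $\Gamma=\{y_0<s\}$ and $\nu=\tau\wedge\inf\{t:X_t\vee y_t\ge s\}$. On $\Gamma$ we have $y_\nu\le s\wedge Y$. On the subset $\{\sup_{t\le\tau}X_t>s,\ Y<s\}$ of $\Gamma$ we have $X_\nu\ge s$. Thus \eqref{eq:dom} gives
\[
\P\Big(\sup_{t\le\tau}X_t>s\Big)\le\P(Y\ge s)+s^{-1}\E[s\wedge Y]\le2\,\E[1\wedge(Y/s)].
\]
Since $\|w\|_{Z_\tau}^2\le c\sup_{t\le\tau}X_t$ and $c\ge1$, the choice $s=r/c$ proves \eqref{eq:tail}. Finally, \eqref{eq:moment} follows from \eqref{eq:tail} and the identity $\int_0^\infty\gamma r^{\gamma-1}(1\wedge(Y/r))\,\dd r=Y^\gamma/(1-\gamma)$.
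\end{proof}

\begin{thebibliography}{99}

\bibitem{AV22a} A.~Agresti and M.~Veraar. Nonlinear parabolic stochastic evolution equations in critical spaces Part I. Stochastic maximal regularity and local existence. \emph{Nonlinearity}, 35:4100--4210, 2022.

\bibitem{AV22b} A.~Agresti and M.~Veraar. Nonlinear parabolic stochastic evolution equations in critical spaces Part II. Blow-up criteria and instantaneous regularization. \emph{J. Evol. Equ.}, 22:Paper No.~56, 2022.

\bibitem{AV24} A.~Agresti and M.~Veraar. The critical variational setting for stochastic evolution equations. \emph{Probab. Theory Related Fields}, 188:957--1015, 2024. arXiv:2206.00230.

\bibitem{AV25} A.~Agresti and M.~Veraar. Nonlinear SPDEs and maximal regularity: an extended survey. arXiv:2501.18561, 2025.

\bibitem{BGV} S.~Bechtel, F.~Germ, and M.~Veraar. An extended variational setting for critical SPDEs with L\'evy noise. arXiv:2412.17420, 2024.

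\bibitem{Bic} K.~Bichteler. Stochastic integration and $L^p$-theory of semimartingales. \emph{Ann. Probab.}, 9:49--89, 1981.

\bibitem{GHZ} N.~Glatt-Holtz and M.~Ziane. Strong pathwise solutions of the stochastic Navier--Stokes system. \emph{Adv. Differential Equations}, 14:567--600, 2009.

\bibitem{Goo} D.~Goodair. Weak and strong solutions to nonlinear SPDEs with unbounded noise. arXiv:2401.10076, 2024.

\bibitem{GS} I.~Gy\"ongy and D.~\v{S}i\v{s}ka. It\^o formula for processes taking values in intersection of finitely many Banach spaces. \emph{Stoch. Partial Differ. Equ. Anal. Comput.}, 5:428--455, 2017.

\bibitem{Kar} R.~L. Karandikar. On pathwise stochastic integration. \emph{Stochastic Process. Appl.}, 57:11--18, 1995.

\bibitem{KR} N.~V. Krylov and B.~L. Rozovskii. Stochastic evolution equations. \emph{J. Soviet Math.}, 16:1233--1277, 1981.

\bibitem{Len} E.~Lenglart. Relation de domination entre deux processus. \emph{Ann. Inst. H. Poincar\'e Sect. B}, 13:171--179, 1977.

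\bibitem{LR15} W.~Liu and M.~R\"ockner. \emph{Stochastic Partial Differential Equations: An Introduction}. Universitext. Springer, 2015.

\bibitem{Mor} V.~A. Morozov. \emph{Methods for Solving Incorrectly Posed Problems}. Springer, 1984.

\bibitem{Par75} E.~Pardoux. \emph{\'Equations aux d\'eriv\'ees partielles stochastiques non lin\'eaires monotones}. Thesis, Universit\'e Paris XI, 1975.

\bibitem{RSZ} M.~R\"ockner, S.~Shang, and T.~Zhang. Well-posedness of stochastic partial differential equations with fully local monotone coefficients. \emph{Math. Ann.}, 390:3419--3469, 2024.

\bibitem{Sch} B.~Schmalfuss. Qualitative properties for the stochastic Navier--Stokes equation. \emph{Nonlinear Anal.}, 28:1545--1563, 1997.

\end{thebibliography}

\end{document}
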